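\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6.6in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The minimization problem for $E_1$]{On the minimization problem for the CR invariant energy $E_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Willmore problem for the CR invariant energy $E_1$. In the CR 3-sphere the infimum of $E_1$ is zero in every isotopy class of tori, and no smooth torus is a minimizer, even locally. In any closed CR 3-manifold the infimum in an isotopy class of closed oriented surfaces is $0$ or $\infty$, and a topological inequality decides which. Minimizers exist just below $C^2$ regularity: the 3-sphere contains embedded $C^{1,1}$ surfaces of every genus with $E_1=0$, although every $C^2$ surface of genus at least two has $E_1=\infty$.
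\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Throughout, $(M,\xi,J)$ is a strictly pseudoconvex CR 3-manifold with contact form $\Theta$, Reeb field $T$, Tanaka--Webster connection $\nabla$, Webster curvature $W$ and torsion $A_{11}$. Surfaces are $C^\infty$ unless another regularity is stated. A point of a surface $\Sigma$ is \emph{singular} if $T\Sigma=\xi$ there. Elsewhere let $e_1\in T\Sigma\cap\xi$ be a unit vector for the Levi metric $\frac12d\Theta(\cdot,J\cdot)$, let $e_2=Je_1$, and let $(e^1,e^2,\Theta)$ be dual to $(e_1,e_2,T)$. The integral curves of $e_1$ are the \emph{leaves} of the characteristic foliation. Define $\alpha$ and $H$ by $T+\alpha e_2\in T\Sigma$ and $\nabla_{e_1}e_1=He_2$. The energy
\begin{equation}\label{E1}
E_1(\Sigma)=\int_\Sigma|H_{cr}|^{3/2}d\mu,\qquad
H_{cr}=e_1\alpha+\tfrac12\alpha^2+\tfrac16H^2+\tfrac14W-\operatorname{Im}A_{11},
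\end{equation}
where $d\mu=|\Theta\wedge e^1|$ and the integral is over the nonsingular set, does not depend on $\Theta$. It was found by Cheng \cite{C}. Cheng, Yang and Zhang \cite{CYZ} put it in the form (\ref{E1}) and studied it as a CR analogue of the Willmore energy.

In \cite{CYZ} it is shown that the shifted Heisenberg spheres have zero energy, while a nonsingular torus in the standard sphere $S^3$ does not. Conjecture 2 of that paper is the analogue of the Willmore conjecture: the Clifford torus minimizes $E_1$ among tori in $S^3$. Cheng, Chiu, Yang and Zhang \cite{CCYZ} disproved it by finding a negative direction of the second variation. They asked whether minimizing tori exist and what they are. Ho \cite{Ho} extended their computation to the Clifford torus in the Rossi spheres. To our knowledge, neither the value of the infimum nor the existence of a minimizer was known.

We settle both questions. The first result says that finite energy can always be made arbitrarily small, without even changing the characteristic foliation. Distances refer to the adapted metric, the sum of the Levi metric and $\Theta\otimes\Theta$.

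\begin{theorem}\label{T-app}
Let $\Sigma\subset M$ be a closed embedded surface with $E_1(\Sigma)<\infty$. For every $\eps>0$ there is a compactly supported contact isotopy $\Psi_t$, $0\le t\le1$, which moves no point by more than $\eps$ and satisfies $E_1(\Psi_1(\Sigma))<\eps$.
\end{theorem}

Finiteness of the energy, on the other hand, is a strong condition at singular points. This leads to the value of the infimum in every isotopy class.

\begin{theorem}\label{T-inf}
Let $M$ be closed, let $\Sigma\subset M$ be a closed connected oriented embedded surface, and let $e$ be the Euler number of $\xi|_\Sigma$. Then
\[
\inf\{E_1(\Sigma'):\Sigma'\text{ is isotopic to }\Sigma\}=
\begin{cases}0&\text{if }|e|\le\chi(\Sigma),\\ \infty&\text{if }|e|>\chi(\Sigma).\end{cases}
\]
In the second case every $C^2$ surface in the class has infinite energy.
\end{theorem}

One could still hope for a distinguished torus that minimizes locally. We call an immersed closed surface a \emph{local minimizer} if it has finite energy and minimizes $E_1$ in some $C^\infty$ neighborhood. This is the weakest of the usual notions.

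\begin{theorem}\label{T-loc}
Suppose that $W>4|A_{11}|$ for some contact form on $M$. Then no immersed torus in $M$ is a local minimizer of $E_1$.
\end{theorem}

Some hypothesis is needed, since the Clifford torus has zero energy in one of the Rossi spheres \cite{Ho}. On $S^3$ we have $W=2$, $A_{11}=0$ and $e=0$, so we obtain the answer to the question in \cite{CCYZ}.

\begin{corollary}
In the CR 3-sphere the infimum of $E_1$ is zero in every isotopy class of embedded tori. No smooth torus attains it, and no smooth torus is a local minimizer.
\end{corollary}

The energy involves two derivatives of the surface. It is therefore defined for $C^{1,1}$ surfaces, on which $H_{cr}$ exists at almost every nonsingular point. In this class minimizers do exist, and the obstruction in Theorem \ref{T-inf} to higher genus disappears.

\begin{theorem}\label{T-weak}
\begin{enumerate}
\item For every $g\ge0$ there is a closed embedded $C^{1,1}$ surface of genus $g$ in $S^3$ with $E_1=0$.
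\item In any $M$, the boundary of a tubular neighborhood of any knot is isotopic to an embedded $C^{1,1}$ torus with $E_1=0$. In particular, every isotopy class of tori in $S^3$ contains such a torus.
\end{enumerate}
The singular sets of these surfaces have measure zero.
\end{theorem}

Conjecture 1 of \cite{CYZ} says that the shifted Heisenberg spheres are the only closed surfaces of zero energy in the Heisenberg group. By the Cayley transform, Theorem \ref{T-weak} shows that this fails for $C^{1,1}$ surfaces in every positive genus. We do not study the classification of smooth spheres of zero energy.

The two signs of $H_{cr}$ behave differently. Where $H_{cr}<0$ we corrugate the leaves until the term $H^2/6$ makes up the deficit. This is convex integration \cite{Gr}, close to the treatment of implicit second order equations by Dacorogna and Marcellini \cite{DM}. The positive part cannot in general be removed by $C^1$-small perturbations (Remark \ref{R-C1}), and it is the main point of Theorem \ref{T-app}. We regard a surface as the trace of a moving Legendrian curve. The energy is then a length of the motion, homogeneous of degree one in the velocity. We split the velocity into two summands of almost no cost, using an identity $X^4+Y^4=1$, and alternate rapidly between them. Moving different parts of a curve at different times is also the mechanism behind the vanishing geodesic distance of Michor and Mumford \cite{MM}.

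Section \ref{S2} contains two formulas for $H_{cr}$ and the analysis of singular points. Theorems \ref{T-app}, \ref{T-inf}, \ref{T-loc} and \ref{T-weak} are proved in Sections \ref{S3}, \ref{S4}, \ref{S5} and \ref{S6}, respectively.

\section{Local formulas and singular points}\label{S2}

We write $\kappa=\frac14W-\operatorname{Im}A_{11}$. This is a smooth function of the unit vector $e_1\in\xi$. The function $H_{cr}$ does not depend on the sign of $e_1$. We put $s_+=\max(s,0)$ and $E_1^+(\Sigma)=\int(H_{cr})_+^{3/2}d\mu$.

\subsection{Level sets}

Let $\Sigma=\{\Phi=0\}$ with $d\Phi\ne0$, and let $\nabla_b\Phi$ be the horizontal gradient. Put
\[
D=|\nabla_b\Phi|,\quad e_2=\nabla_b\Phi/D,\quad e_1=-Je_2,\quad e_0=T,\quad
\Phi_0=T\Phi,\quad\Phi_{1j}=(\nabla_{e_1}d\Phi)(e_j).
\]

\begin{lemma}\label{L-level}
On the nonsingular set $\{D>0\}$ we have
\begin{equation}\label{F}
F:=D^2H_{cr}=\tfrac16\Phi_{11}^2+\Phi_0\Phi_{12}-D\Phi_{10}+\tfrac12\Phi_0^2+\kappa D^2,
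\end{equation}
and $d\mu$ is $D(D^2+\Phi_0^2)^{-1/2}$ times the Riemannian area element.
\end{lemma}

\begin{proof}
Differentiate $e_1\Phi=0$, $e_2\Phi=D$ and $T\Phi=\Phi_0$ along $e_1$. Since $\nabla_{e_1}e_2=-He_1$ and $\nabla T=0$, we get $DH=-\Phi_{11}$, $e_1D=\Phi_{12}$ and $e_1\Phi_0=\Phi_{10}$. Now insert $\alpha=-\Phi_0/D$ in (\ref{E1}). The last assertion holds because $e_1$ and $T+\alpha e_2$ are orthogonal and have lengths $1$ and $(1+\alpha^2)^{1/2}$.
\end{proof}

Let $q$ be a singular point and normalize $\Phi_0(q)=1$. Define an endomorphism of $\xi_q=T_q\Sigma$ by $\Lambda v=\nabla_v\nabla_b\Phi$. The torsion of $\nabla$ on $\xi$ is $d\Theta\otimes T$, so
$\langle\Lambda v,v'\rangle-\langle\Lambda v',v\rangle=-2\langle Jv,v'\rangle$. Thus
\[
\Lambda=S-J\quad\text{with $S$ symmetric},\qquad\det\Lambda=1+\det S .
\]
We call $q$ \emph{elliptic} if $\det\Lambda>0$. This means that the characteristic vector field $-J\nabla_b\Phi$ has a nondegenerate zero of index $+1$ at $q$.

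\begin{proposition}\label{P-sing}
If a $C^2$ surface has finite energy near a singular point $q$, then $S=\pm\sqrt3\,\mathrm{Id}$, and in particular $q$ is elliptic. Conversely, a smooth surface with $S=\pm\sqrt3\,\mathrm{Id}$ has finite energy near $q$.
\end{proposition}

\begin{proof}
Parametrize $\Sigma$ as a graph over $v\in T_q\Sigma$, and trivialize $\xi$ by a unitary frame. Then $\nabla_b\Phi=\Lambda v+o(|v|)$. By Lemma \ref{L-level} the energy density is comparable to $|F|^{3/2}D^{-2}dv$, and
\[
F=P(e_1)+o(1),\qquad P(\nu):=\tfrac16\langle S\nu,\nu\rangle^2+\langle S\nu,J\nu\rangle-\tfrac12 .
\]
Suppose that $\nu$ is a unit vector with $J\nu=\Lambda v_0$ for some $v_0$, and that $P(\nu)\neq0$. In a small sector around the ray through $v_0$, the vector $e_1$ is close to $\nu$. The density there is at least a positive multiple of $|v|^{-2}$, so the energy is infinite. Hence finite energy forces $P(\nu)=0$ whenever $J\nu$ lies in the image of $\Lambda$.

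We have $\Lambda\neq0$. If $\Lambda$ had rank one, with image spanned by $J\nu$, then $(S+J)\nu=\Lambda^*\nu=0$ and $P(\nu)=-\frac32$. So $\Lambda$ is invertible and $P\equiv0$. Evaluating $P$ on eigenvectors of $S$ shows that each eigenvalue is $\pm\sqrt3$. If the signs were opposite, $P$ would equal $\pm\sqrt3-\frac12$ on a bisector of the eigendirections. Therefore $S=\pm\sqrt3\,\mathrm{Id}$.

Conversely, if $S=\pm\sqrt3\,\mathrm{Id}$ and $\Sigma$ is smooth, then $F=O(|v|)$ and $D$ is comparable to $|v|$. The density is $O(|v|^{-1/2})$, which is integrable.
\end{proof}

\subsection{Families of Legendrian curves}\label{Sub-Darboux}

A \emph{flow box} is a compact nonsingular piece $R=I\times I'$ of $\Sigma$ with coordinates $(x,z)$ in which the leaves are the curves $z=\mathrm{const}$. Here $I$ and $I'$ are intervals; in Section \ref{S5} we also allow $I$ to be a circle. Extend $e_2$ to a section of $\xi$ near $R$. It is transverse to $\Sigma$, so we may extend $x$ and $z$ to be constant along its flow. Then
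\begin{equation}\label{Darboux}
\Theta=\lambda(dz-p\,dx)
\end{equation}
for functions $\lambda\ne0$ and $p$, with $p=0$ on $\Sigma$. Changing the signs of $z$ and $p$ if necessary, we assume $\lambda>0$. By the contact condition, $(x,z,p)$ are coordinates near $R$.

In any coordinates satisfying (\ref{Darboux}), a function $u(x,y)$ with $u_y\neq0$ defines a nonsingular surface
\[
\Sigma_u:\ (x,y)\mapsto(x,u,u_x)
\]
whose leaves are the curves $y=\mathrm{const}$. We write $j^ku=(x,u,u_x,\dots,\partial_x^ku)$. No $y$-derivatives are included in this notation.

\begin{lemma}\label{L-leaf}
Put $f=|u_y|^{1/4}$. On $\Sigma_u$ we have
\begin{equation}\label{Hill}
H_{cr}=\frac2{\sigma^2}\frac{Lf}f,\qquad Lf=f_{xx}+bf_x+cf,\qquad d\mu=\lambda\sigma f^4\,dx\,dy .
\end{equation}
Here $\sigma>0$ is the length of $\partial_x$, a smooth function of $j^2u$, and $b,c$ are smooth functions of $j^3u$. With $m=2^{3/2}\lambda\sigma^{-2}$ we have $b=\frac12\partial_x\log m$, so that $b$ is affine in $u_{xxx}$. The function $c$ is a quadratic polynomial in $u_{xxx}$ with positive leading coefficient. Moreover
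\begin{equation}\label{Eplus}
E_1^+(\Sigma_u)=\iint m\,(Lf)_+^{3/2}f^{5/2}\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\partial_x+p\partial_z$ in the ambient coordinates, so that $Z$ and $\partial_p$ span $\xi$. The velocity of a leaf is $Z+u_{xx}\partial_p=\sigma e_1$. Hence $\sigma$ and $\kappa$ are functions of $j^2u$. The curvature $H$ is a function of $j^3u$, affine in $u_{xxx}$ with coefficient $\sigma^{-3}\langle\partial_p,JZ\rangle\neq0$.

On $\Sigma_u$ we have $\Theta=\lambda u_y\,dy$, which gives $d\mu$. We also have $e^2=\alpha\Theta$, so $d\Theta=2\alpha\,e^1\wedge\Theta$. This reads $(\lambda u_y)_x=2\alpha\sigma\lambda u_y$, that is,
\[
\alpha=\frac2\sigma\frac{f_x}f+\beta,\qquad\beta:=\frac{\partial_x\log\lambda}{2\sigma}.
\]
Here $\beta$ is a function of $j^2u$. In $e_1\alpha+\frac12\alpha^2$ the terms with $f_x^2$ cancel, and we obtain (\ref{Hill}) with
\[
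b=\sigma\beta-\frac{\sigma_x}\sigma,\qquad
c=\frac{\sigma^2}2\Big(\frac{\beta_x}\sigma+\frac12\beta^2+\frac16H^2+\kappa\Big).
\]
The remaining assertions follow from these formulas.
\end{proof}

\section{Proof of Theorem \ref{T-app}: the approximation}\label{S3}

Fix a flow box $R=I\times I'$ with coordinates as in (\ref{Darboux}). Thus $R=\Sigma_u$ for $u=y$. Call a function $u$ on $R$ \emph{admissible} if $u_y>0$ and $u-y$ is smooth with compact support in the interior of $R$.

\subsection{The positive part}

In this subsection $m,b,c$ and $L$ are those of $u=y$. For a positive function $\rho$ on $R$ put
\[
\mathcal J(\rho)=\iint_Rm\,\big(L\rho^{1/4}\big)_+^{3/2}\rho^{5/8}\,dx\,dy .
\]
This functional is positively homogeneous of degree one. The next lemma shows how far it is from being subadditive.

\begin{lemma}\label{L-split}
For every $\eps>0$ there is a smooth function $\rho:R\to(0,1)$, constant near $\partial R$, such that $\mathcal J(\rho)+\mathcal J(1-\rho)<\eps$.
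\end{lemma}

\begin{proof}
Let $(X,Y)$ solve $X'=-Y^3$, $Y'=X^3$ with initial value $(1,0)$. Then $X^4+Y^4=1$, the solution has a period $\varpi>0$, the zeros of $XY$ are simple, and
\[
X''=-3X^2Y^2\cdot X,\qquad Y''=-3X^2Y^2\cdot Y .
\]
Let $s(x,y)$ solve $s_{xx}+bs_x=0$, with $s=0$ at the left endpoint of $I$ and $s=\varpi$ at the right one. It is smooth, and $s_x>0$. For a positive integer $n$ put $X_n=X(ns)$ and $Y_n=Y(ns)$. Then
\[
LX_n=V_nX_n,\qquad LY_n=V_nY_n,\qquad V_n:=c-3n^2s_x^2X_n^2Y_n^2 .
\]
We have $V_n\le c$, and $V_n>0$ only where $|X_nY_n|\le C/n$. On each leaf this set lies in $O(n)$ intervals of length $O(n^{-2})$. So we can fix $n$ with $\iint m(V_n)_+^{3/2}<\eps$.

Let $G$ be $X_n$ or $Y_n$, and put $f=(G^4+\delta^4)^{1/4}$ for $0<\delta\le1$. Then
\[
f_x=\frac{G^3G_x}{f^3},\qquad f_{xx}=\frac{G^3G_{xx}}{f^3}+\frac{3\delta^4G^2G_x^2}{f^7}.
\]
Hence $|Lf|\le C/f$ and $(Lf)_+^{3/2}f^{5/2}\le Cf$, with $C$ independent of $\delta$. As $\delta\to0$, the function $(Lf)_+^{3/2}f^{5/2}$ therefore stays bounded and tends pointwise to $(V_n)_+^{3/2}G^4$, also where $G=0$. Put
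\[
\rho_\delta=\frac{Y_n^4+\delta^4}{1+2\delta^4},\qquad\text{so that}\qquad
1-\rho_\delta=\frac{X_n^4+\delta^4}{1+2\delta^4}.
\]
By dominated convergence, $\mathcal J(\rho_\delta)+\mathcal J(1-\rho_\delta)\to\iint m(V_n)_+^{3/2}$. Fix $\delta$ for which the sum is less than $\eps$.

It remains to arrange the boundary condition. Let $\theta=\delta^4/(1+2\delta^4)$ and
\[
\rho=\theta+\zeta_1(x)\zeta_2(y)(\rho_\delta-\theta),
\]
where $0\le\zeta_i\le1$ are cutoff functions supported in the interiors of $I$ and $I'$. Then $\theta\le\rho\le1-\theta$. The function $\rho_\delta-\theta$ vanishes to fourth order on $\partial I\times I'$, so we can fix $\zeta_1$ to change it arbitrarily little in $C^2$. Since $L$ contains no $y$-derivative, the integrands of $\mathcal J(\rho)$ and $\mathcal J(1-\rho)$ are then bounded independently of $\zeta_2$. It suffices to take $\zeta_2=1$ outside a set of small length.
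\end{proof}

\begin{proposition}\label{P-plus}
For all $\eps,\eta>0$ there is an admissible $u$ with $|u_x|<\eta$ and $E_1^+(\Sigma_u)<\eps$.
\end{proposition}

\begin{proof}
Take $\rho$ from Lemma \ref{L-split}, let $\theta$ be its value near $\partial R$, and put $\psi=\rho-\theta$. Let $\omega_0$ be the 1-periodic function equal to $1/\theta$ on $[0,\theta)$ and to $-1/(1-\theta)$ on $[\theta,1)$. It has mean zero. On these two intervals $1+\omega_0(\tau)\psi$ equals $\rho/\theta$ and $(1-\rho)/(1-\theta)$, respectively. By homogeneity,
\begin{equation}\label{avg}
\int_0^1\mathcal J\big(1+\omega_0(\tau)\psi\big)\,d\tau=\mathcal J(\rho)+\mathcal J(1-\rho)<\eps .
\end{equation}
For $-1/(1-\theta)\le t\le1/\theta$ the functions $1+t\psi$ have a common positive lower bound, and $\mathcal J(1+t\psi)$ is continuous in $t$. So the integral in (\ref{avg}) remains less than $\eps$ when $\omega_0$ is replaced by a suitable mollification $\omega$. Let $\Omega$ be a periodic primitive of $\omega$, and set
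\[
u=y+N^{-1}\psi(x,y)\,\Omega(Ny).
\]
Then $j^3u=j^3y+O(1/N)$. Moreover $u_y-1-\omega(Ny)\psi$ is $O(1/N)$, together with all its $x$-derivatives. In particular $u$ is admissible for large $N$. By (\ref{Eplus}) and averaging over the fast variable $Ny$,
\[
\lim_{N\to\infty}E_1^+(\Sigma_u)=\int_0^1\mathcal J\big(1+\omega(\tau)\psi\big)\,d\tau<\eps .\qedhere
\]
\end{proof}

\subsection{The negative part}

The last construction makes $H_{cr}$ very negative on most of $R$. The following corrugation lemma repairs this. We use it here with $k=3$ and in Section \ref{S6} with $k=2$. For a function $v(x,y)$, let $j'v$ denote $(x,y)$ together with all partial derivatives of $v$ of orders $0,\dots,k$ \emph{except} $\partial_x^kv$.

\begin{lemma}\label{L-corr}
Let $U\subset\R^2$ be bounded and open, and let $u$ be smooth near $\overline U$. Let $\mathcal F[v]$ be a quadratic polynomial in $\partial_x^kv$ whose coefficients are smooth functions of $j'v$ near $j'u(\overline U)$, the leading one being positive. Suppose that $\mathcal F[u]<0$ on $U$. Then for every $\eps>0$ there is $v$ with $v-u\in C_c^\infty(U)$ and
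\[
|j'v-j'u|<\eps,\qquad\mathcal F[v]<0\ \text{ on }U,\qquad\iint_U|\mathcal F[v]|^{3/2}<\eps .
\]
\end{lemma}

\begin{proof}
Let $G(x,y,t)$ be the value of the polynomial at $\partial_x^ku+t$, with coefficients evaluated at $j'u$. It is convex in $t$ and bounded below on $\overline U\times\R$. Over each point of $U$ it has one negative and one positive root.

Given $\delta>0$, choose finitely many disjoint closed squares that fill $U$ up to area $\delta$. Take them so small that on each square there are constants $t_-<0<t_+$ with $-\delta<G(\cdot,t_\pm)<0$. On such a square choose a smooth periodic function $\omega$ of mean zero, with values in $[t_-,t_+]$, which equals $t_-$ or $t_+$ outside a fraction $\delta$ of its period. Choose a cutoff $0\le\zeta\le1$, supported in the interior of the square and equal to $1$ outside a fraction $\delta$ of it. With $\Omega$ periodic and $\Omega^{(k)}=\omega$, put
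\[
v=u+N^{-k}\zeta(x,y)\,\Omega(Nx)
\]
on the square. Put $v=u$ off the squares. On each square
\[
j'v=j'u+O(1/N),\qquad\mathcal F[v]=G\big(x,y,\zeta\,\omega(Nx)\big)+O(1/N).
\]
By convexity the main term is bounded above by a negative constant, so $\mathcal F[v]<0$ on $U$ for large $N$. For large $N$, the function $\mathcal F[v]$ is also bounded below independently of $\delta$, and it exceeds $-2\delta$ outside a set of area $O(\delta)$. We take $\delta$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-app}]
The energy is a finite, absolutely continuous measure on the nonsingular set. So there are finitely many disjoint flow boxes $R_1,\dots,R_l$ of diameter less than $\eps/2$ whose complement has energy less than $\eps/2$. For small $\eta$ the solid boxes $R_i\times\{|p|\le\eta\}$ are disjoint, have diameter less than $\eps$, and meet $\Sigma$ only in $R_i$.

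Fix $R=R_i$. Proposition \ref{P-plus} gives an admissible $u$ with $|u_x|<\eta$ and $E_1^+(\Sigma_u)<\eps/(4l)$. Let $U$ be the set of interior points of $R$ at which $\Sigma_u$ has $H_{cr}<0$. By Lemma \ref{L-leaf} we may apply Lemma \ref{L-corr} with $k=3$ and $\mathcal F=H_{cr}$. The density of $d\mu$ depends only on $j'v$, and nothing changes outside $U$. We thus get an admissible $v$ with $|v_x|<\eta$ and $E_1(\Sigma_v)<\eps/(2l)$. Replacing every $R_i$ by the corresponding $\Sigma_v$ gives a surface of energy less than $\eps$.

To construct the isotopy put $v_t=(1-t)y+tv$. The map $(x,y)\mapsto(x,v_t)$ is a diffeomorphism of $R$, so $h_t(x,v_t)=v-y$ defines a function $h_t(x,z)$ supported in the interior of $R$. Its contact vector field for the form $dz-p\,dx$ is
\[
h_t\,\partial_z+(\partial_xh_t+p\,\partial_zh_t)\,\partial_p ,
\]
and $t\mapsto(x,v_t,\partial_xv_t)$ is an integral curve. Multiply the Hamiltonian $h_t$ by a function of $p$ that is supported in $(-\eta,\eta)$ and equals $1$ near $\{|p|\le\max|v_x|\}$. The resulting contact isotopy is supported in the solid box and carries $R$ to $\Sigma_v$.
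\end{proof}

\begin{remark}\label{R-C1}
The approximation cannot hold in $C^1$ in general. On a nonsingular torus in $S^3$, Stokes' theorem for $\alpha\Theta$ gives $\int(e_1\alpha+2\alpha^2)\,d\mu=0$. Hence $\int H_{cr}\,d\mu\ge\int(\frac12-\frac32\alpha^2)\,d\mu$. If $\alpha^2\le\frac16$, H\"older's inequality yields $E_1\ge\mu(\Sigma)/8$. Since $\alpha=0$ on the Clifford torus, $E_1$ has a positive lower bound in a $C^1$ neighborhood of it.
\end{remark}

\section{Proof of Theorem \ref{T-inf}: the infimum in an isotopy class}\label{S4}

We first show that ellipticity of the singular points is all that matters.

\begin{lemma}\label{L-ell}
A closed embedded surface whose singular points are all elliptic is isotopic to a surface of finite energy.
\end{lemma}

\begin{proof}
Let $q$ be one of the finitely many singular points, with $\Phi$ and $S$ as in Section \ref{S2}. The set of symmetric $S'$ with $1+\det S'>0$ is open and star-shaped about $0$. So it contains a smooth path $S(\tau)$ equal to $S$ for $\tau\le1$ and to $\sqrt3\,\mathrm{Id}$ for $\tau\ge2$. Take coordinates $(v,\Phi)$ centered at $q$, where $v$ has values in $\xi_q$ and $dv$ is the identity on $\xi_q$. Put
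\[
\psi(v)=\tfrac12\big\langle(S(\tau)-S)v,v\big\rangle,\qquad\tau=\delta\log(1/|v|).
\]
This function is smooth and is supported in $|v|\le e^{-1/\delta}$. On the graph $\{\Phi+\psi=0\}$ we have, uniformly in $\delta\in(0,1)$,
\[
\nabla_b(\Phi+\psi)=(S(\tau)-J)v+O(\delta|v|+|v|^2).
\]
For small $\delta$ the only singular point of the modified piece is therefore $q$, and $S$ has been replaced by $\sqrt3\,\mathrm{Id}$. Now apply Proposition \ref{P-sing}.
\end{proof}

We use the following results from contact topology. For (a) and (b), which are due to Giroux, see \cite{Gi} and \cite[Sections 2.5 and 4.8]{Ge}. For (c) see Eliashberg \cite{El}, or \cite[Theorem 1.1 and Corollary 1.3]{BEM}.

\begin{enumerate}
\item[(a)] A closed oriented surface can be perturbed to a convex one. If $\xi$ is tight, the dividing set of a convex sphere is one circle, and that of a convex torus is a positive even number of parallel essential circles. Every singular foliation divided by this set is the characteristic foliation of an isotopic surface.
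\item[(b)] A vector field on a closed oriented surface $\Sigma$, with nonzero divergence at its zeros, directs the characteristic foliation of a germ of a positive contact structure along $\Sigma\times\{0\}\subset\Sigma\times\R$. The orientations of the contact plane and of $\Sigma$ agree at sources and disagree at sinks.
\item[(c)] On a closed connected oriented 3-manifold, a cooriented plane field that is a positive contact structure near a closed set is homotopic, relative to that set, to a positive contact structure. Positive overtwisted contact structures that are homotopic as plane fields are isotopic.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T-inf}]
Suppose that a $C^2$ surface in the class has finite energy. By Proposition \ref{P-sing} all its singular points are elliptic. Let $n_+$ and $n_-$ be the numbers of those at which the orientations of $\xi$ and of the surface agree and disagree. The characteristic vector field is a section both of the tangent bundle and of $\xi$. Counting its zeros gives
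\begin{equation}\label{count}
\chi(\Sigma)=n_++n_-,\qquad e=n_+-n_- .
\end{equation}
Hence $|e|\le\chi(\Sigma)$. (The first of these counts is used in \cite{CHMY} for surfaces with bounded $H$.)

Conversely, let $|e|\le\chi(\Sigma)$. We may assume that $M$ is connected. The number $e$ is even, because $\xi|_\Sigma\oplus\R\cong T\Sigma\oplus\R$. So $\Sigma$ is a torus with $e=0$ or a sphere with $e\in\{0,\pm2\}$. By Lemma \ref{L-ell} and Theorem \ref{T-app}, it suffices to find an isotopic surface with only elliptic singular points.

If $\xi$ is tight, we use (a). On a sphere we take the foliation with one source and one sink and all other leaves crossing the dividing circle. On a torus we take a nonsingular foliation with one hyperbolic closed leaf in each annulus between dividing circles, alternately repelling and attracting, and all other leaves crossing the dividing set.

If $\xi$ is overtwisted, (b) gives a contact germ $\xi_0$ along $\Sigma$ with only elliptic singular points and with Euler number $e$. Indeed, on a torus take a vector field without zeros. On a sphere take one with exactly two zeros: a source and a sink if $e=0$, two sources separated by a closed orbit if $e=2$, and the reverse of the latter if $e=-2$. In a trivialization of $TM$, cooriented plane fields near $\Sigma$ are classified up to homotopy by the degree of their Gauss map, which is half the Euler number. Hence $\xi$ is homotopic to a plane field that equals $\xi_0$ near $\Sigma$ and is an overtwisted contact structure on a ball disjoint from $\Sigma$. By (c) we may take this plane field to be a contact structure, and it is then isotopic to $\xi$. The isotopy carries $\Sigma$ to the required surface.
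\end{proof}

\section{Proof of Theorem \ref{T-loc}: the instability of tori}\label{S5}

For an immersed surface we pull the CR structure back to a neighborhood of the zero section of the normal bundle. We may thus argue as if it were embedded.

In a flow box consider graphs $p=\phi(x,z)$. Such a graph is locally $\Sigma_u$, where $u_x=\phi(x,u)$, and then $4f_x/f=\phi_z$. Put $\mathcal D=\partial_x+\phi\,\partial_z$. By Lemma \ref{L-leaf} the energy of the graph is
\begin{equation}\label{Q}
E[\phi]=\iint m\,|Q|^{3/2}dx\,dz,\qquad
Q=\tfrac14\mathcal D(\phi_z)+\tfrac1{16}\phi_z^2+\tfrac14b\,\phi_z+c .
\end{equation}
Here $m$ is evaluated at $(x,z,\phi,\mathcal D\phi)$, and $b,c$ at $(x,z,\phi,\mathcal D\phi,\mathcal D^2\phi)$. Let $m_0,b_0,c_0,\sigma_0$ be the values for $\phi=0$. Thus $c_0=\frac12\sigma_0^2H_{cr}$ and $b_0=\frac12\partial_x\log m_0$. The linearization of $Q$ at $\phi=0$ has the form
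\[
\mathcal Lh=\tfrac14(h_{xz}+b_0h_z)+\gamma_2h_{xx}+\gamma_1h_x+\gamma_0h
\]
with smooth real coefficients.

\begin{proposition}\label{P-sign}
On a local minimizer $H_{cr}\ge0$.
\end{proposition}

\begin{proof}
Suppose that $c_0<0$ at some point. Near this point the integrand in (\ref{Q}) is a smooth function of the 2-jet of $\phi$, for small jets, and the second variation is nonnegative. So the Legendre--Hadamard condition holds: for every covector $\nu$, the integrand has nonnegative second derivative at $t=0$ along the jets $\phi=0$, $d\phi=0$, $\operatorname{Hess}\phi=t\,\nu\otimes\nu$. For $\nu=dx-4\gamma_2\,dz$ the integrand equals $m_0|c_0+\gamma t^2|^{3/2}$, where $\gamma>0$ is the leading coefficient of $c$. Its second derivative at $t=0$ is negative, a contradiction.
\end{proof}

Next we bound the length of leaves in the CR invariant metric $H_{cr}\,ds^2$, where $s$ is arc length. The difficulty is that $E_1$ has no second variation where $H_{cr}$ vanishes. We deal with it by using variations that solve $\mathcal Lh=0$ there to high order, constructed by geometric optics.

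\begin{proposition}\label{P-length}
Let $\Sigma$ be a local minimizer.
\begin{enumerate}
\item Every compact embedded arc $\Gamma$ of a leaf satisfies $\int_\Gamma\sqrt{6H_{cr}}\,ds\le\pi$.
\item If a closed leaf $\Gamma$ has an annular neighborhood fibered by closed leaves, then $H_{cr}=0$ on $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a flow box with $\Gamma=I\times\{0\}$ and $0$ interior to $I'$, where $I$ is an interval in (1) and a circle in (2). By Proposition \ref{P-sign}, $c_0\ge0$. On $\Gamma$ put $d\ell=\sqrt{12c_0}\,dx=\sqrt{6H_{cr}}\,ds$. Suppose that the assertion fails.

We claim that there are a nonempty finite union $I_+$ of disjoint closed intervals in the interior of $I$, on which $c_0(\cdot,0)>0$, and a smooth function $w(x)$ with the following properties. It vanishes near $\partial I$, its derivative is supported in $I_+$, and at $z=0$
\begin{equation}\label{neg}
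\mathcal Q(z):=\int_{I_+}c_0^{-1/2}(w')^2\,dx-12\int_Ic_0^{1/2}w^2\,dx<0 .
\end{equation}
In case (2) take $w=1$. In case (1) let $\ell_0>\pi$ be the total $\ell$-length. Let $r$ be a smooth function with compact support in the part of the interior of $I$ where $c_0(\cdot,0)>0$, and with $\int_Ir\,d\ell=0$. For its primitive $w=\int r\,d\ell$ we have $\mathcal Q(0)=\sqrt{12}\int_I(r^2-w^2)\,d\ell$. Such functions $r$ approximate $\cos(\pi\ell/\ell_0)$ in $L^2(d\ell)$, and for this function the last integral is negative. The claim follows.

Choose a nonzero smooth function $\zeta(z)$ supported so close to $0$ that $c_0>0$ on $R_+=I_+\times\operatorname{supp}\zeta$ and $\mathcal Q<0$ on $\operatorname{supp}\zeta$. Put $a_0=m_0^{-1/2}w\zeta$. Then
\[
(\partial_x+b_0)a_0=m_0^{-1/2}w'\zeta ,
\]
which vanishes off $R_+$. For any function $a$ we have
\[
\mathcal L(e^{iNz}a)=e^{iNz}\big(\tfrac{iN}4(\partial_x+b_0)a+\mathcal La\big).
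\]
Fix an integer $K\ge1$. Over each component of $I\setminus I_+$ solve successively the ordinary differential equations
\[
\tfrac i4(\partial_x+b_0)a_{j+1}=-\mathcal La_j,\qquad j=0,\dots,K-1,
\]
with zero initial values at one end. Extend $a_1,\dots,a_K$ smoothly across $I_+$, with supports in $I\times\operatorname{supp}\zeta$. All $a_j$ vanish near $\partial I\times I'$. The function
\[
h=N^{-1}\operatorname{Im}\Big(e^{iNz}\sum_{j=0}^KN^{-j}a_j\Big)
\]
is supported in the interior of the flow box and satisfies
\begin{equation}\label{WKB}
\mathcal Lh=O(N^{-K-1})\ \text{ off }R_+,\qquad
\mathcal Lh=\tfrac14m_0^{-1/2}w'\zeta\cos Nz+O(1/N)\ \text{ on }R_+ .
\end{equation}

Let $\phi=th$ with $|t|\le1$. Since $\partial_x^i\partial_z^jh=O(N^{j-1})$, the functions $\phi$, $\mathcal D\phi$ and $\mathcal D^2\phi$ are polynomials in $t$ with coefficients $O(1/N)$. Also $\mathcal D(\phi_z)=th_{xz}+t^2hh_{zz}$. Hence
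\[
m=m_0+tm_1+O(t^2/N),\qquad Q=c_0+t\,\mathcal Lh+t^2Q_2+O(t^2/N),
\]
where $m_1=O(1/N)$ is independent of $t$ and
\[
Q_2=a_0^2\big(\tfrac1{16}\cos^2Nz-\tfrac14\sin^2Nz\big).
\]
Now take $t=\pm N^{-K}$ and let $N\to\infty$. Off $R_+$ we have $Q=c_0+t^2Q_2+o(t^2)$ by (\ref{WKB}). As $|\cdot|^{3/2}$ is $C^1$, this gives
\[
|Q|^{3/2}=c_0^{3/2}+\tfrac32t^2c_0^{1/2}Q_2+o(t^2)
\]
uniformly off $R_+$. On $R_+$ we have $c_0>0$, and Taylor's formula gives the same expression plus $\frac32tc_0^{1/2}\mathcal Lh+\frac38t^2c_0^{-1/2}(\mathcal Lh)^2$. The terms linear in $t$ cancel when we add the two signs. The mean of $\frac1{16}\cos^2-\frac14\sin^2$ is $-\frac3{32}$. So the Riemann--Lebesgue lemma yields
\[
\frac{E[th]+E[-th]}2-E[0]=\frac{3t^2}{256}\Big(\int\zeta^2\mathcal Q\,dz+o(1)\Big)<0
\]
for large $N$. But $\|th\|_{C^K}=O(1/N)$, and $K$ is arbitrary. This contradicts local minimality.
\end{proof}

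\begin{remark}
On the Clifford torus $H_{cr}=\frac12$, and (\ref{neg}) is a positive multiple of $\int(3w_s^2-9w^2)\,ds$. This agrees with the terms of highest order in $T$ in the second variation formula of \cite[Theorem 1.3]{CCYZ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T-loc}]
Suppose that an immersed torus is a local minimizer. By Proposition \ref{P-sing} and (\ref{count}) it is nonsingular. Thus $e_1$ is a global vector field, and $\alpha$ and $H_{cr}$ are bounded. By hypothesis $\kappa\ge\kappa_0>0$ on the torus. Along a piece of a leaf of length $l$, (\ref{E1}) gives
\begin{equation}\label{Ric}
\int H_{cr}\,ds\ge\kappa_0l+\alpha(\text{end})-\alpha(\text{start}).
\end{equation}
Since $H_{cr}$ is nonnegative and bounded, $\int\sqrt{H_{cr}}\,ds\to\infty$ as $l\to\infty$. A leaf that is not closed contains arbitrarily long embedded arcs, which contradicts Proposition \ref{P-length}(1).

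So all leaves are closed. The return map of a short transversal to one of them is increasing, because the torus is orientable. It must be the identity near the leaf, since otherwise the forward or backward iterates of some point would give infinitely many intersections of one closed leaf with the transversal. Hence Proposition \ref{P-length}(2) applies and $H_{cr}=0$ on the leaf. This contradicts (\ref{Ric}).
\end{proof}

\section{Proof of Theorem \ref{T-weak}: minimizers of class $C^{1,1}$}\label{S6}

Call a closed embedded $C^{1,1}$ surface $\Sigma$ a \emph{subsolution} if it has an open subset $\Sigma^\circ$ of full measure on which it is smooth and nonsingular with $H_{cr}<0$. Its energy may be infinite.

\subsection{From subsolutions to solutions}

The point of the next proof is that the coefficients in (\ref{F}) stay bounded as $D\to0$. This makes the $C^{1,1}$ estimate uniform up to the singular set.

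\begin{proposition}\label{P-exact}
Every subsolution is a $C^1$ limit of embedded $C^{1,1}$ surfaces whose singular sets have measure zero and on which $H_{cr}=0$ almost everywhere.
\end{proposition}

\begin{proof}
At $q\in\Sigma^\circ$ take normal coordinates $(x,y,w)$ for the adapted metric, with $\partial_x=e_1$ and $\partial_y\in T\Sigma$ at $q$. Near $q$ the surface is a smooth graph $w=\phi_0(x,y)$. For a graph $w=\phi$ let $F[\phi]$ be given by (\ref{F}) with $\Phi=w-\phi$. We use the notation $j'$ with $k=2$.

By (\ref{F}), $F[\phi]$ is a quadratic polynomial in $\phi_{xx}$ with leading coefficient $\frac16(e_1x)^4$. Its coefficients are smooth in $j'\phi$ where $D>0$, and they are bounded in terms of $|j'\phi|$ alone, uniformly in $q$. For every sufficiently small disc $U$ centered at the origin there is $\eta>0$ such that $|j'\phi-j'\phi_0|\le\eta$ on $\overline U$ implies
\[
D>0,\qquad|e_1x|\ge\tfrac12,\qquad|j'\phi|\le C_0 .
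\]
Here $C_0$ is independent of $q$, because $\Sigma$ is compact and $C^{1,1}$. If moreover $F[\phi]\le0$, then
\begin{equation}\label{bound}
|\phi_{xx}|\le C_1,
\end{equation}
where $C_1$ is again independent of $q$. We are free to decrease $\eta$.

Apply Lemma \ref{L-corr} repeatedly on $U$, with tolerances $\eps_0=\eta/2$ and $\eps_j\le\eps_{j-1}/2$. This gives $\phi_j=\phi_0+\psi_j$ with $\psi_j\in C_c^\infty(U)$ and
\[
F[\phi_j]<0,\qquad|j'\phi_{j+1}-j'\phi_j|<\eps_j,\qquad\iint_U|F[\phi_{j+1}]|^{3/2}<\eps_j .
\]
By (\ref{bound}) the $\psi_j$ converge in $C^1$ to a function $\psi\in C^{1,1}(\R^2)$ that vanishes outside $U$. The $C^{1,1}$ norm of $\psi$ is bounded independently of $q$, and $j'\psi_j\to j'\psi$ uniformly.

To make $\partial_x^2\psi_j$ converge as well, we choose the tolerances as M\"uller and \v Sver\'ak do in \cite{MS}. Once $\psi_j$ is known, $j\ge1$, take a mollifier $\varrho_j$ of radius at most $2^{-j}$ with $\|\varrho_j*\partial_x^2\psi_j-\partial_x^2\psi_j\|_{L^1}\le2^{-j}$. Then require $\eps_j\|\partial_x^2\varrho_j\|_{L^1}\le2^{-j}$. Since $|\psi-\psi_j|\le2\eps_j$, we get
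\[
\|\partial_x^2\psi-\partial_x^2\psi_j\|_{L^1}\le\|\partial_x^2\psi-\varrho_j*\partial_x^2\psi\|_{L^1}+C2^{-j}\longrightarrow0 .
\]
Hence $F[\phi_0+\psi]=0$ almost everywhere in $U$, and the new graph is nonsingular over $U$.

By Vitali's covering theorem, countably many disjoint closed discs of this kind cover $\Sigma^\circ$ up to a null set. Embed $M$ in a Euclidean space, and let $\iota$ be the inclusion of $\Sigma$. Let $\Delta_i$ be the displacement from the old graph to the new one on the $i$-th disc, extended by zero. The maps $\Delta_i$ have disjoint supports and are uniformly bounded in $C^{1,1}(\Sigma)$. By decreasing each $\eta$ we make $\sum\|\Delta_i\|_{C^1}$ as small as we wish. The partial sums of $\sum\Delta_i$ are bounded in $C^{1,1}$ and converge in $C^1$. So $\iota+\sum\Delta_i$ is a $C^{1,1}$ embedding, $C^1$ close to $\iota$. Up to a null set, its image is the union of the new graphs.
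\end{proof}

\subsection{Subsolutions}

Both of the following constructions have curves of singular points.

\begin{proposition}\label{P-tube}
Every Legendrian knot in $M$ has a tubular neighborhood whose boundary is a subsolution.
\end{proposition}

\begin{proof}
By the Legendrian neighborhood theorem \cite[Section 2.5]{Ge} there are coordinates satisfying (\ref{Darboux}), with $x\in\R/\mathbb Z$, in which the knot is $\{z=p=0\}$. Choose $\delta_0,C>0$ such that the functions $b,c$ of Lemma \ref{L-leaf} are defined and satisfy $|b|,|c|\le C$ whenever $|\partial_x^ju|\le\delta_0$ for $0\le j\le3$. For $K\ge1$ and $\delta=\delta_0K^{-3}$ consider the torus
\[
K^2z^2+p^2=K^2\delta^2 .
\]
Off the two circles $p=0$ it is locally $\Sigma_u$ with $u=\delta\sin(Kx+y)$. Here $f=|\delta\cos(Kx+y)|^{1/4}$. With $\tau=K\tan(Kx+y)$ we find
\[
\frac{Lf}f=-\frac{K^2}4-\frac3{16}\tau^2-\frac b4\tau+c\le-\frac{K^2}4+\frac{C^2}{12}+C .
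\]
This is negative for large $K$.
\end{proof}

The second construction uses the configuration of great circles underlying Lawson's minimal surfaces \cite{La}, with pieces of quadrics in place of minimal discs. Surfaces in the Heisenberg group with several singular rays meeting at a point appear in \cite{Ri}.

\begin{proposition}\label{P-genus}
For every $g\ge1$ there is a subsolution of genus $g$ in $S^3$.
\end{proposition}

\begin{proof}
For an integer $k\ge2$ put $\beta=\pi/k$. Define $q_k:\mathbb C\to\R$ by
\[
q_k(x+iy)=xy-y^2\cot\beta\quad\text{if }0\le\arg(x+iy)\le\beta,\qquad q_k(e^{i\beta}z)=-q_k(z).
\]
In polar coordinates $q_k=r^2\sin\vartheta\sin(\beta-\vartheta)/\sin\beta$ on the first sector. So $q_k$ is $C^{1,1}$ and homogeneous of degree two. It vanishes exactly on the $2k$ rays bounding the sectors, and its gradient vanishes only at $0$. On the first sector, the real linear map
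\[
-i\operatorname{grad}q_k=x-2y\cot\beta-iy
\]
fixes $1$ and sends $e^{i\beta}$ to $-e^{i\beta}$. Thus on each sector $-i\operatorname{grad}q_k$ is a linear involution whose two eigenlines contain the boundary rays.

Let $k=g+1$, and put
\[
\Phi(z_1,z_2)=q_2(z_1)+q_k(z_2),\qquad\Sigma=\{\Phi=0\}\cap S^3 .
\]
Along $\Sigma$ the gradient of $\Phi$ is nonzero, and it is tangent to $S^3$ by homogeneity. So $\Sigma$ is a closed embedded two-sided $C^{1,1}$ surface. Its subset $q_2(z_1)=q_k(z_2)=0$ is a complete bipartite graph with $4+2k$ vertices and $8k$ edges. The complement $\Sigma^\circ$ has one piece in each of the $4k$ products of open sectors on which $q_2$ and $q_k$ have opposite signs. In suitably scaled linear coordinates along the boundary rays, such a piece is the set of rays in $\{t_1t_2=t_3t_4,\ t_i>0\}$. This is an open disc bounded by four edges. Hence $\Sigma$ is connected and $\chi(\Sigma)=4-2k=2-2g$.

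On $S^3$ we have $T=iz$ and $J=i$, the Levi metric is the Euclidean one, and $\kappa=\frac12$. Along a leaf $z(s)$ with $z'=e_1$ we have $H=\langle z'',iz'\rangle$. In each product of open sectors, $Bz:=-i\operatorname{grad}\Phi$ is real linear with $B^2=\mathrm{Id}$. A point $z\in\Sigma$ is singular exactly when $Bz$ is a real multiple of $z$. Since $B$ has no eigenvector in the product of open sectors, $\Sigma^\circ$ is nonsingular. There $\operatorname{grad}\Phi=D(e_2-\alpha T)$, that is,
\[
Bz=D(z'-\alpha z).
\]
Apply $B$ to this identity and use $Bz'=(Bz)'$. The result is
\[
D^{-1}z=(D'-\alpha D)(z'-\alpha z)+D(z''-\alpha z'-\alpha'z).
\]
We have $\langle z'',z'\rangle=0$ and $\langle z'',z\rangle=-1$. So the components along $iz'$, $z'$ and $z$ give in turn
\[
H=0,\qquad D'=2\alpha D,\qquad\alpha'=-1-\alpha^2-D^{-2}.
\]
Therefore $H_{cr}=-D^{-2}-\frac12(1+\alpha^2)<0$ on $\Sigma^\circ$.
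\end{proof}

\begin{proof}[Proof of Theorem \ref{T-weak}]
For $g=0$ take the Cayley transform of a shifted Heisenberg sphere \cite{CYZ}. For $g\ge1$, part (1) follows from Propositions \ref{P-genus} and \ref{P-exact}. Every knot is isotopic to a Legendrian knot \cite[Section 3.3]{Ge}, and $C^1$ close embeddings are isotopic. So Propositions \ref{P-tube} and \ref{P-exact} give the first assertion of (2). The second follows from Alexander's theorem that every smoothly embedded torus in $S^3$ bounds a solid torus.
\end{proof}

\end{document}
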